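\documentclass[10pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\PPpa}{\mathcal{P}^{\operatorname{pa}}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\capa}{\operatorname{cap}}

\title[The purely atomic nested superposition principle]{A short proof of the purely atomic nested superposition principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider random solutions of a non-local continuity equation on $\R^d$ whose time marginals have a suitably integrable density with respect to the law of $\sum_i a_i\delta_{x_i}$, where the points $x_i$ are independent with law $\nu$. Pinzi proved that, if the diagonal of $\R^d\times\R^d$ has zero capacity with respect to $\nu\otimes\nu$, such solutions are superpositions of countably many characteristics.

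We give a short proof of this theorem under the same assumptions. It rests on one observation: two trajectories sampled independently from any absolutely continuous lifting either coincide or never meet. Hence every such lifting is purely atomic. The argument also shows that the lifting is unique and that its particles do not collide, and it carries over to metric spaces and to compact Riemannian manifolds.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Laws of purely atomic random measures are natural reference measures on the Wasserstein space. Dello Schiavo studied the diffusions associated with them in \cite{DS22,DS24}. More recently, Pinzi \cite{Pin25} studied the first-order evolutions that have a density with respect to such a law, and showed that they are systems of countably many particles. He then used this representation to disprove the Sobolev-to-Lipschitz property and the Poincar\'e inequality on the resulting metric measure space. The aim of this note is to give a simpler proof of the representation theorem.

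We begin with the reference measures. Let $\mathbf{T}$ be the set of non-increasing sequences $\mathbf{a}=(a_i)_{i\in\N}$ in $[0,1]$ with sum $1$. Given a Polish space $X$, a measure $\pi\in\PP(\mathbf{T})$ and an atomless measure $\nu\in\PP(X)$, we let
\begin{equation}\label{eq:Q}
Q=Q_{\pi,\nu}\in\PP(\PP(X))\quad\text{be the law of}\quad \sum_{i\in\N}a_i\delta_{x_i},\qquad (\mathbf{a},\mathbf{x})\sim\pi\otimes\nu^{\infty}.
\end{equation}
Thus $Q$ gives full mass to the set $\PPpa(X)$ of purely atomic probability measures. Our main case is $X=\R^d$.

\bigskip

\noindent\textbf{Liftings of the continuity equation.}
Write $\e_t(\gamma):=\gamma_t$ for the position of a curve at time $t$. For $\lambda\in\PP(C([0,T],X))$ and $\bmu=(\mu_t)_{t\in[0,T]}\in C([0,T],\PP(X))$, set
\[
E_t(\lambda):=(\e_t)_\sharp\lambda,\qquad E(\lambda):=(E_t(\lambda))_{t\in[0,T]},\qquad \mathfrak{e}_t(\bmu):=\mu_t .
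\]
We call $\lambda$ a \textit{lifting} of $\bmu$ if $E(\lambda)=\bmu$. Let $b:[0,T]\times\R^d\times\PP(\R^d)\to\R^d$ be a Borel map. By Ambrosio's superposition principle, recalled in Theorem \ref{thm:ambrosio}, a solution of
\begin{equation}\label{eq:CE}
\partial_t\mu_t+\operatorname{div}\big(b_t(\cdot,\mu_t)\mu_t\big)=0
\end{equation}
has a lifting $\lambda$ concentrated on solutions of
\begin{equation}\label{eq:ODE}
\dot\gamma_t=b_t\big(\gamma_t,(\e_t)_\sharp\lambda\big)\quad\text{for a.e. }t\in(0,T).
\end{equation}
This principle says nothing about atoms. Indeed, particles may split infinitely many times: \cite[Section 3.2]{Pin25} contains a $W_\infty$-Lipschitz curve in $\PPpa(\R)$ whose only lifting is atomless.

\bigskip

\noindent\textbf{The atomic nested superposition principle.}
Pinzi and Savar\'e \cite{PS25} extended Ambrosio's principle to random solutions of \eqref{eq:CE}, whose law $\Lambda$ is lifted to a law $\mathfrak{L}$ on liftings. The main theorem of \cite{Pin25} provides purely atomic liftings in this setting. Its assumptions involve the capacity of the diagonal $\Delta\subset\R^d\times\R^d$,
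\[
\capa_{r,\nu}(\Delta):=\inf\left\{\int_{\R^{2d}}\big(|h|^r+|\nabla h|^r\big)\,d(\nu\otimes\nu)\ :\ h\in C^1_b(\R^{2d}),\ h\le 1,\ h=1\text{ on }\Delta\right\}.
\]
Here and below, $p'$ and $q'$ are the exponents conjugate to $p$ and $q$.

\begin{theorem}\label{thm:main}
Let $\Lambda\in\PP(C([0,T],\PP(\R^d)))$ be concentrated on solutions of \eqref{eq:CE}, and set $M_t:=(\mathfrak{e}_t)_\sharp\Lambda$. Let $p\in(1,+\infty)$, $q\in[1,+\infty]$ and $r\in[1,+\infty)$, and suppose that:
\begin{enumerate}
\item $M_t=u_tQ$ with $\int_0^T\|u_t\|_{L^q(Q)}\,dt<+\infty$;
\item $\int_0^T\int_{\PP(\R^d)}\int_{\R^d}|b_t(x,\mu)|^p\,d\mu(x)\,dM_t(\mu)\,dt<+\infty$;
\item $\capa_{r,\nu}(\Delta)=0$;
\item $\frac{p'}{r}+\frac1q\le1$.
\end{enumerate}
Then there is exactly one $\mathfrak{L}\in\PP(\PP(AC^p([0,T],\R^d)))$ with $E_\sharp\mathfrak{L}=\Lambda$. Moreover, $\mathfrak{L}$-a.e.\ $\lambda$ is a finite or countable sum
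\[
\lambda=\sum_i a_i\delta_{\gamma^i},\qquad a_i>0,
\]
where each $\gamma^i$ solves \eqref{eq:ODE}, and $\gamma^i_t\ne\gamma^j_t$ for all $i\neq j$ and all $t\in[0,T]$. Consequently, $(E_t)_\sharp\mathfrak{L}=M_t$ for every $t\in[0,T]$, and $\Lambda$ is concentrated on $C([0,T],\PPpa(\R^d))$.
\end{theorem}

This is \cite[Theorem 1.3]{Pin25}, with two additional conclusions: the uniqueness of $\mathfrak{L}$ and the absence of collisions.

The proof in \cite{Pin25}, which is the only earlier one we know, constructs an atomic lifting in several stages. Test functions depending on the masses $\mu(\{x\})$ are approximated by cylinder functions, through an intermediate class of interaction functionals, and are shown to be admissible in the continuity equation. The curve $\bmu$ is then split according to the masses of its atoms, with the help of the atomic topology. Each piece is lifted by the superposition principle for empirical measures of \cite{CLOS22}. Finally, a measurable selection is made in the set of solutions, whose measurability is proved in \cite{PS25}.

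\bigskip

\noindent\textbf{Strategy of the proof.}
We show instead that \textit{any} lifting $\lambda$ concentrated on $AC^p$ curves is already purely atomic. Sample two curves $\gamma,\eta$ independently from $\lambda$. The pair $(\gamma_t,\eta_t)$ has law $\mu_t\otimes\mu_t$, whichever lifting was chosen. Since $\Delta$ has zero capacity, the pair can neither enter nor leave $\Delta$. Therefore $\eta=\gamma$ as soon as $\eta_t=\gamma_t$, and
\begin{equation}\label{eq:idea}
\lambda(\{\gamma\})=\mu_t(\{\gamma_t\})>0\quad\text{for $\lambda$-a.e. }\gamma .
\end{equation}
This gives atomicity. The same identity gives uniqueness, which in turn makes the lifting a Borel function of $\bmu$. Besides basic measure theory, we use only two textbook results: Ambrosio's principle and the Lusin--Souslin theorem.

The fact that almost every curve avoids a set of zero capacity is classical, and Lemma \ref{lem:barrier} is a version of Fuglede's summation argument \cite{Fug57}. See \cite{Sha00} for metric spaces, \cite{ADS15} for the passage from the modulus to probability measures on curves, and \cite{Aiz78} for the avoidance of small sets by flows. Capacity is also the usual tool for excluding collisions between diffusing particles, as in \cite{DS24,AS26}. The computation \eqref{eq:Phi-Q} and the H\"older estimate \eqref{eq:Phi-Lambda} are adapted from \cite[Lemma 2.12 and Theorem 4.3]{Pin25}, and the idea of obtaining $\mathfrak{L}$ from a right inverse of $E$ comes from \cite{PS25}. Our contribution is to apply the avoidance argument to a product of two liftings, which leads to \eqref{eq:idea}.

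\bigskip

\noindent\textbf{Plan of the paper.}
In \textbf{Section \ref{sec:prel}} we fix the notation and state the two results we quote. \textbf{Section \ref{sec:proof}} contains the whole proof of Theorem \ref{thm:main}. In \textbf{Section \ref{sec:metric}}, which is not needed for that proof, we obtain the metric and Riemannian versions of the theorem by the same argument.

\section{Preliminaries}\label{sec:prel}

Let $(X,\sfd)$ be a complete and separable metric space. We use the following notation.

\smallskip
\begin{center}
\begin{tabular}{ll}
$\PP(X)$ & Borel probability measures on $X$, with the narrow topology\\
$\PP(B)$ & measures in $\PP(X)$ giving mass $1$ to the Borel set $B$\\
$\Delta$ & the diagonal of $X\times X$\\
$C([0,T],X)$ & continuous curves, with the topology of uniform convergence\\
$AC^p([0,T],X)$ & absolutely continuous curves with metric speed $|\dot\gamma|\in L^p(0,T)$
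\end{tabular}
\end{center}
\smallskip

\noindent A measure is \textit{concentrated} on a set if that set contains a Borel set of full measure.

\subsection{Measurability}
The spaces $\PP(X)$ and $C([0,T],X)$ are Polish, and so are those obtained by iterating these constructions. By the monotone class theorem, the integral of a non-negative Borel function against $\mu$ or $\mu\otimes\mu$ is a Borel function of $\mu$, also when the integrand depends on $\mu$ and on time. Since a probability measure has at most countably many atoms,
\begin{equation}\label{eq:pa}
\mu\in\PPpa(X)\quad\Longleftrightarrow\quad \mu(\{x\})>0\ \text{ for $\mu$-a.e. }x .
\end{equation}
In particular $\PPpa(X)$ is Borel, because $(x,\mu)\mapsto\mu(\{x\})$ is upper semicontinuous.

For $p>1$, the action $\int_0^T|\dot\gamma_t|^p\,dt$, extended by $+\infty$ outside $AC^p([0,T],X)$, is lower semicontinuous. Hence $AC^p([0,T],X)$ and $\PP(AC^p([0,T],X))$ are Borel sets. The map $E$ is Borel, because each $E_t$ is continuous and the maps $\mathfrak{e}_t$ generate the Borel sets of $C([0,T],\PP(X))$.

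\begin{theorem}[Lusin--Souslin, {\cite[Corollary 15.2]{Kec95}}]\label{thm:LS}
Let $f:Y\to Z$ be a Borel map between Polish spaces that is injective on a Borel set $B\subset Y$. Then $f(B)$ is Borel, and so is the inverse map $f(B)\to B$.
\end{theorem}

\subsection{The classical superposition principle}
Continuity equations are understood in the sense of distributions in $(0,T)\times\R^d$.

\begin{theorem}[Ambrosio, {\cite[Theorem 8.2.1]{AGS08}}]\label{thm:ambrosio}
Let $p\in(1,+\infty)$, let $\bmu\in C([0,T],\PP(\R^d))$, and let $v:[0,T]\times\R^d\to\R^d$ be Borel, with
\[
\partial_t\mu_t+\operatorname{div}(v_t\mu_t)=0,\qquad \int_0^T\int_{\R^d}|v_t|^p\,d\mu_t\,dt<+\infty .
\]
Then $\bmu$ has a lifting concentrated on curves $\gamma\in AC^p([0,T],\R^d)$ with $\dot\gamma_t=v_t(\gamma_t)$ for a.e.\ $t$.
\end{theorem}

\section{Atomic liftings via pairs of trajectories}\label{sec:proof}

In this section $X=\R^d$, and we abbreviate $AC^p:=AC^p([0,T],X)$.

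\subsection{A barrier around the diagonal}
We encode the capacity assumption in a single function.

\begin{definition}\label{def:barrier}
A Borel function $g:X\times X\to[0,+\infty]$ is a \textit{barrier} if $g=0$ on $\Delta$ and, for all $\gamma,\eta\in AC^p$,
\[
\int_0^T g(\gamma_t,\eta_t)^{p'}\,dt<+\infty\quad\Longrightarrow\quad \gamma=\eta\ \text{ or }\ \gamma_t\neq\eta_t\text{ for all }t\in[0,T].
\]
Given a barrier $g$, we set $\Phi(\mu):=\int g^{p'}\,d(\mu\otimes\mu)$ for $\mu\in\PP(X)$.
\end{definition}

\begin{lemma}\label{lem:barrier}
If $\capa_{r,\nu}(\Delta)=0$, then there is a barrier $g\in L^r(\nu\otimes\nu)$.
\end{lemma}

\begin{proof}
Choose $h_n\in C^1_b(\R^{2d})$ with $h_n=1$ on $\Delta$, such that $g_n:=|h_n|+|\nabla h_n|$ has norm at most $2^{-n}$ in $L^r(\nu\otimes\nu)$. Set $g:=\sum_n g_n$ outside $\Delta$ and $g:=0$ on $\Delta$. Then $g\in L^r(\nu\otimes\nu)$.

Suppose that $\gamma,\eta\in AC^p$ are distinct but meet, and write $z_t:=(\gamma_t,\eta_t)$. Since $\Delta$ is closed, there is a non-empty open interval $I\subset[0,T]$ such that $z_t\notin\Delta$ for $t\in I$, while $z_s\in\Delta$ at an endpoint $s$ of $I$. For every $n$ and every $\tau\in I$,
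\[
1=h_n(z_s)\le|h_n(z_\tau)|+\int_I|\nabla h_n(z_t)|\,|\dot z_t|\,dt .
\]
Averaging over $\tau\in I$ gives $1\le\int_I g_n(z_t)\,(|I|^{-1}+|\dot z_t|)\,dt$. Summing over $n$, we obtain
\[
\int_I g(z_t)\,\big(|I|^{-1}+|\dot z_t|\big)\,dt=+\infty .
\]
The second factor belongs to $L^p(I)$, so $g\circ z\notin L^{p'}(I)$ by H\"older's inequality.
\end{proof}

\subsection{The nested principle}
The theorem follows from the next lemma, which concerns a single curve of measures and is proved in Section \ref{subsec:lemma}.

\begin{lemma}\label{lem:main}
Let $g$ be a barrier, and let $\bmu\in C([0,T],\PP(X))$ satisfy
\begin{equation}\label{eq:good}
\int_0^T\Phi(\mu_t)\,dt<+\infty\qquad\text{and}\qquad \mu_s\in\PPpa(X)\ \text{ for some }s\in[0,T].
\end{equation}
Then $\bmu$ has at most one lifting in $\PP(AC^p)$. Such a lifting is purely atomic, and two distinct atoms of it never meet.
\end{lemma}

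\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g\in L^r(\nu\otimes\nu)$ be the barrier given by Lemma \ref{lem:barrier}.

\textbf{Step 1}: $\Lambda$-a.e.\ $\bmu$ satisfies \eqref{eq:good}. Assumption (4) says that $r/p'\ge q'\ge1$. For $\mu=\sum_ia_i\delta_{x_i}$, Jensen's inequality and the vanishing of $g$ on $\Delta$ give
\[
\Phi(\mu)^{r/p'}\le\int g^r\,d(\mu\otimes\mu)=\sum_{i\ne j}a_ia_j\,g(x_i,x_j)^r .
\]
In \eqref{eq:Q}, each pair $(x_i,x_j)$ with $i\neq j$ has law $\nu\otimes\nu$ and is independent of $\mathbf{a}$. As $\sum_{i\neq j}a_ia_j\le1$, it follows that
\begin{equation}\label{eq:Phi-Q}
\int\Phi^{r/p'}\,dQ\le\int g^r\,d(\nu\otimes\nu)<+\infty .
\end{equation}
Thus $\Phi\in L^{q'}(Q)$. By (1) and H\"older's inequality,
\begin{equation}\label{eq:Phi-Lambda}
\int\int_0^T\Phi(\mu_t)\,dt\,d\Lambda(\bmu)=\int_0^T\int\Phi\,u_t\,dQ\,dt\le\|\Phi\|_{L^{q'}(Q)}\int_0^T\|u_t\|_{L^q(Q)}\,dt<+\infty .
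\end{equation}
Moreover, if we fix a time $s$ with $M_s\ll Q$, then $\mu_s\in\PPpa(X)$ for $\Lambda$-a.e.\ $\bmu$.

\textbf{Step 2}: the lifting of a single curve. By Step 1 and (2), there is a Borel set $\mathcal{G}$ with $\Lambda(\mathcal{G})=1$ whose elements solve \eqref{eq:CE}, satisfy \eqref{eq:good}, and have $\int_0^T\int|b_t(x,\mu_t)|^p\,d\mu_t(x)\,dt<+\infty$. For $\bmu\in\mathcal{G}$, Theorem \ref{thm:ambrosio} with $v_t:=b_t(\cdot,\mu_t)$ provides a lifting $G(\bmu)\in\PP(AC^p)$ concentrated on solutions of \eqref{eq:ODE}. By Lemma \ref{lem:main}, it is the only lifting of $\bmu$ in $\PP(AC^p)$, it is purely atomic, and its atoms never meet. Each atom has positive mass, so it belongs to $AC^p$ and solves \eqref{eq:ODE}.

\textbf{Step 3}: conclusion. By Step 2, $E$ is a bijection from the Borel set $\mathcal{B}:=\PP(AC^p)\cap E^{-1}(\mathcal{G})$ onto $\mathcal{G}$, with inverse $G$. By Theorem \ref{thm:LS}, $G$ is Borel. Then $\mathfrak{L}:=G_\sharp\Lambda$ satisfies $E_\sharp\mathfrak{L}=\Lambda$ and is concentrated on $\mathcal{B}$, whose elements have the required form. Any $\mathfrak{L}'\in\PP(\PP(AC^p))$ with $E_\sharp\mathfrak{L}'=\Lambda$ is also concentrated on $\mathcal{B}$, so that $\mathfrak{L}'=G_\sharp E_\sharp\mathfrak{L}'=\mathfrak{L}$. The last two assertions hold because $E_t=\mathfrak{e}_t\circ E$ and $E_t(\sum_ia_i\delta_{\gamma^i})=\sum_ia_i\delta_{\gamma^i_t}$.
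\end{proof}

\subsection{Proof of Lemma \ref{lem:main}}\label{subsec:lemma}
Let $\lambda,\lambda'\in\PP(AC^p)$ be two liftings of $\bmu$, possibly equal. Under $\lambda\otimes\lambda'$, the pair $(\gamma_t,\eta_t)$ has law $\mu_t\otimes\mu_t$. Hence
\[
\int\int_0^Tg(\gamma_t,\eta_t)^{p'}\,dt\,d(\lambda\otimes\lambda')(\gamma,\eta)=\int_0^T\Phi(\mu_t)\,dt<+\infty .
\]
Since $g$ is a barrier,
\begin{equation}\label{eq:dichotomy}
\text{for $\lambda\otimes\lambda'$-a.e. $(\gamma,\eta)$, the curves $\gamma$ and $\eta$ coincide or never meet.}
\end{equation}
In particular, the events $\{\eta=\gamma\}$ and $\{\eta_s=\gamma_s\}$ differ by a $\lambda\otimes\lambda'$-null set. By Fubini's theorem,
\begin{equation}\label{eq:mass}
\lambda'(\{\gamma\})=\lambda'(\{\eta:\eta_s=\gamma_s\})=\mu_s(\{\gamma_s\})>0\qquad\text{for $\lambda$-a.e. }\gamma,
\end{equation}
where the positivity follows from \eqref{eq:pa} and $(\e_s)_\sharp\lambda=\mu_s$.

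Take first $\lambda'=\lambda$. Then \eqref{eq:mass} and \eqref{eq:pa} show that $\lambda$ is purely atomic. Every pair of its atoms has positive $\lambda\otimes\lambda$-measure, so distinct atoms never meet, by \eqref{eq:dichotomy}. Finally, \eqref{eq:mass} holds at every atom $\gamma$ of $\lambda$, and the value $\mu_s(\{\gamma_s\})$ does not depend on $\lambda'$. Thus $\lambda'(\{\gamma\})=\lambda(\{\gamma\})$ for every such atom and every lifting $\lambda'\in\PP(AC^p)$. These masses add up to $1$, so $\lambda'=\lambda$. \qed

\begin{remark}
The constraint $h\le1$ in the definition of $\capa_{r,\nu}(\Delta)$ was never used, and $h_n\ge1$ on $\Delta$ is enough in Lemma \ref{lem:barrier}. So Theorem \ref{thm:main} holds, for arbitrary $\nu$, also with the customary definition of capacity discussed in \cite[Appendix A]{Pin25}.

The proof also covers $p=+\infty$, if (2) is read as an essential bound on $b$. In that case Theorem \ref{thm:ambrosio}, used with any finite exponent, gives a lifting concentrated on Lipschitz curves. These form a Borel set, and the rest is unchanged, with $p'=1$.
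\end{remark}

\section{Metric spaces and Riemannian manifolds}\label{sec:metric}

The structure of $\R^d$ entered Section \ref{sec:proof} at two points only: Lemma \ref{lem:barrier} provided a barrier, and Theorem \ref{thm:ambrosio} provided a lifting. Definition \ref{def:barrier}, Lemma \ref{lem:main}, and Steps 1 and 3 apply as written to any complete and separable metric space $(X,\sfd)$. We now replace these two inputs, keeping $p\in(1,+\infty)$.

\subsection{The metric version}
In a metric space there is an explicit barrier, which is a variant of the logarithmic cut-off used in \cite[Proposition 5.5]{Pin25}.

\begin{lemma}\label{lem:log}
Suppose that, for some $r>1$ and $C>0$,
\begin{equation}\label{eq:strip}
(\nu\otimes\nu)\big(\{(x,y):\sfd(x,y)<\varepsilon\}\big)\le C\varepsilon^r\qquad\text{for all }\varepsilon>0 .
\end{equation}
Set $g:=1/(\sfd\log(1/\sfd))$ where $0<\sfd<1/2$, and $g:=0$ elsewhere. Then $g$ is a barrier and $g\in L^r(\nu\otimes\nu)$.
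\end{lemma}

\begin{proof}
For $j\ge1$, we have $g\le 2^{j+1}/(j\log2)$ on $\{2^{-j-1}\le\sfd<2^{-j}\}$. Therefore
\[
\int g^r\,d(\nu\otimes\nu)\le C\Big(\frac{2}{\log2}\Big)^r\sum_{j\ge1}j^{-r}<+\infty .
\]
Suppose that $\gamma,\eta\in AC^p([0,T],X)$ are distinct but meet. The function $\rho_t:=\sfd(\gamma_t,\eta_t)$ is absolutely continuous, with $\dot\rho\in L^p(0,T)$. There is a non-empty open interval $I$ on which $0<\rho<1/2$, such that $\rho$ vanishes at an endpoint of $I$. The function $\log\log(1/\rho_t)$ is locally absolutely continuous and unbounded on $I$, so its derivative $-g(\gamma_t,\eta_t)\dot\rho_t$ is not integrable on $I$. By H\"older's inequality, $g(\gamma,\eta)\notin L^{p'}(I)$.
\end{proof}

The liftings come from Lisini's theorem \cite[Theorem 5]{Lis07}. Let $\PP_p(X)$ be the space of measures with finite $p$-th moment, endowed with the Wasserstein distance $W_p$. The theorem states that every $\bmu\in AC^p([0,T],\PP_p(X))$ has a lifting $\lambda\in\PP(AC^p([0,T],X))$ with
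\begin{equation}\label{eq:lisini}
\int\int_0^T|\dot\gamma_t|^p\,dt\,d\lambda(\gamma)=\int_0^T|\dot{\bmu}|_{W_p}^p(t)\,dt .
\end{equation}

\begin{theorem}\label{thm:metric}
Let $\Lambda\in\PP(C([0,T],\PP(X)))$ be concentrated on $AC^p([0,T],\PP_p(X))$, and assume (1) and (4) of Theorem \ref{thm:main}. Assume also either that \eqref{eq:strip} holds, or that $X=\R^d$ and $\capa_{r,\nu}(\Delta)=0$. Then there is exactly one $\mathfrak{L}\in\PP(\PP(AC^p([0,T],X)))$ with $E_\sharp\mathfrak{L}=\Lambda$. Moreover, $\mathfrak{L}$-a.e.\ $\lambda$ is purely atomic, its atoms never meet, and it satisfies \eqref{eq:lisini} with $\bmu=E(\lambda)$.
\end{theorem}

\begin{proof}
By (4) we have $r\ge p'>1$, so Lemma \ref{lem:log} or Lemma \ref{lem:barrier} gives a barrier in $L^r(\nu\otimes\nu)$. By Step 1 of the proof of Theorem \ref{thm:main}, there is a Borel set $\mathcal{G}\subset AC^p([0,T],\PP_p(X))$ of full $\Lambda$-measure on which \eqref{eq:good} holds. For $\bmu\in\mathcal{G}$, let $G(\bmu)$ be the lifting given by Lisini's theorem. Lemma \ref{lem:main} applies to it, and we conclude as in Step 3.
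\end{proof}

Integrating \eqref{eq:lisini} with respect to $\mathfrak{L}$, we recover \cite[Theorem 4.5]{Pin25}.

\subsection{Compact Riemannian manifolds}
The last result recovers \cite[Theorems 6.9 and 6.10]{Pin25}. On a manifold, $b_t(x,\mu)$ is a tangent vector at $x$, and \eqref{eq:CE} is tested against $C^1$ functions on the manifold.

\begin{theorem}\label{thm:manifold}
Let $\Ss$ be a compact connected Riemannian manifold without boundary, of dimension $k\ge2$, and let $\nu$ have bounded density with respect to the volume measure. Then Theorem \ref{thm:metric} applies to $X=\Ss$ with $r=k$. Theorem \ref{thm:main} also holds with $\Ss$ in place of $\R^d$, with $r=k$ and without assumption (3).
\end{theorem}

\begin{proof}
Balls of radius $\varepsilon$ have volume at most a constant times $\varepsilon^k$. Hence \eqref{eq:strip} holds with $r=k$, which proves the first assertion and provides a barrier in $L^k(\nu\otimes\nu)$.

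It remains to check that Theorem \ref{thm:ambrosio} holds on $\Ss$. Fix a smooth embedding $\jmath:\Ss\to\R^N$, which is bi-Lipschitz by compactness. Let $(\mu_t,v_t)$ solve the continuity equation on $\Ss$, with $\int_0^T\int|v_t|^p\,d\mu_t\,dt<+\infty$. Testing with functions $\phi\circ\jmath$ shows that $\jmath_\sharp\mu_t$ solves the Euclidean equation with the $p$-integrable field $w_t(\jmath(x)):=d_x\jmath(v_t(x))$, extended by $0$ outside $\jmath(\Ss)$. Almost every curve of the lifting given by Theorem \ref{thm:ambrosio} lies in the closed set $\jmath(\Ss)$ at all rational times, and hence at all times. Composing these curves with $\jmath^{-1}$ gives a lifting of $\bmu$ concentrated on $AC^p$ solutions of $\dot\gamma_t=v_t(\gamma_t)$.
\end{proof}

\end{document}
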